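\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\He}{He}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\Large On the Optimal Bound in an Inequality Concerning the Smallest Part and a Missing Part of Integer Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling conjectures of Berkovich and Uncu, Binner and Rattan proved an inequality between two sets of partitions of $N$ with parts in $\{s,\ldots,L+s\}$, valid for all $L\ge3$ once $N$ exceeds a superexponential function of $s$. They left open the problem of finding the least such bound. We show that $N\ge\frac{\pi^2}{6}(s+\frac12)^4+10^5$ suffices for every $s$. We also give an explicit quartic polynomial $Q(s)$ such that the least bound differs from $\lceil Q(s)\rceil$ by at most $1$ for all large $s$, and equals $\lceil Q(s)\rceil$ for all $s$ outside a set of density zero.
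\end{abstract}

\section{Introduction}

A \emph{partition} of a nonnegative integer $N$ is a multiset of positive integers, its \emph{parts}, with sum $N$. The number of times that $j$ is a part is called the \emph{frequency} of $j$ and is written $f_j$. This article compares two families of partitions. For positive integers $L$, $s$, $N$ and $s+1\le k\le L+s$,
\begin{itemize}
\item $I_{L,s,k}(N)$ is the set of partitions of $N$ with parts in $\{s,\ldots,L+s\}$ for which $f_s\ge1$ and $f_k=0$;
\item $D_{L,s}(N)$ is the set of partitions of $N$ with parts in $\{s+1,\ldots,L+s\}$.
\end{itemize}
With $(x;q)_n=(1-x)(1-xq)\cdots(1-xq^{n-1})$, the difference $|I_{L,s,k}(N)|-|D_{L,s}(N)|$ is the coefficient of $q^N$ in
\[
H_{L,s,k}(q)=\frac{q^s(1-q^k)}{(q^s;q)_{L+1}}-\left(\frac1{(q^{s+1};q)_L}-1\right),
\]
a series that also makes sense for $k>L+s$. Berkovich and Uncu \cite[Conjectures 3.2, 3.3 and 7.1]{BU} made three conjectures on the sign of its coefficients. These were proved by Zang and Zeng \cite{ZZ} and, independently, by Binner and Rattan, who obtained the following uniform statement \cite[Theorems 3 and 5]{BR}.

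\begin{theorem}[Binner and Rattan (2021)]\label{thm:BR}
There is an explicit function $\Gamma(s)$ such that $q^N$ has a positive coefficient in $H_{L,s,k}(q)$ for all $L\ge3$, $k\ge s+1$ and $N\ge\Gamma(s)$. In particular, $|I_{L,s,k}(N)|>|D_{L,s}(N)|$ for these $L$ and $N$ when $s+1\le k\le L+s$.
\end{theorem}

The function $\Gamma(s)$ is superexponential, and the problem of finding the minimal bound is left open in \cite[Section 1.1]{BR}; see also the closing remark of \cite{ZZ}. To state our results, let $\sigma=s+\frac12$ and $a=\pi^2/6$ throughout, and define
\begin{itemize}
\item $M(s)$ to be the least positive integer that can replace $\Gamma(s)$ in Theorem \ref{thm:BR};
\item $Q(s)$ to be the polynomial
\[
Q(s)=a\sigma^4-\sigma^3-\Bigl(\frac a3+\frac54\Bigr)\sigma^2+\Bigl(\frac{23}{36}-\frac1{4a}\Bigr)\sigma+\frac a{180}+\frac5{16}-\frac3{8a}-\frac1{8a^2}.
\]
\end{itemize}
Our first theorem holds for every $s$.

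\begin{theorem}\label{thm:explicit}
Let $s\ge1$, $L\ge3$ and $k\ge s+1$. The coefficient of $q^N$ in $H_{L,s,k}(q)$ is positive for all
\[
N\ge\frac{\pi^2}{6}\Bigl(s+\frac12\Bigr)^4+10^5 .
\]
\end{theorem}

Neither the exponent $4$ nor the constant $\pi^2/6$ can be lowered. In fact, the true threshold can be located to within $O(1/s)$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C>0$ such that the following hold for all sufficiently large $s$.
\begin{enumerate}
\item[(i)] If $N\ge Q(s)+C/s$, then the coefficient of $q^N$ in $H_{L,s,k}(q)$ is positive for all $L\ge3$ and $k\ge s+1$.
\item[(ii)] If $N=\lfloor Q(s)-C/s\rfloor$ and $L\ge N$, then $|I_{L,s,s+1}(N)|<|D_{L,s}(N)|$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For all large $s$ we have $|M(s)-\lceil Q(s)\rceil|\le1$, and
\[
M(s)=\lceil Q(s)\rceil
\]
unless $Q(s)$ is within $C/s$ of an integer. The exceptional $s$ form a set of density zero.
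\end{corollary}

By part (ii) of Theorem \ref{thm:sharp}, the corollary is unchanged if $M(s)$ is defined using only $k\le L+s$, or using nonnegativity in place of positivity.

\begin{remark}
The polynomial is already accurate for small $s$. For example, $Q(3)\approx183.69$, and tables of the partition function show that for $L\ge184$ the coefficient of $q^N$ in $H_{L,3,4}(q)$ is negative at $N=183$ and positive at $N=184$. We make no use of this.
\end{remark}

We regard $s$ as given and omit it from the notation below. Let
\begin{itemize}
\item $p_L(n)$ be the coefficient of $q^n$ in $P(q)=1/(q^s;q)_{L+1}$;
\item $h_{L,k}(n)$ be the coefficient of $q^n$ in $H_{L,s,k}(q)-1=(2q^s-1-q^{s+k})P(q)$;
\item $h_L(n)=h_{L,s+1}(n)$.
\end{itemize}
All of these vanish for $n<0$. Both of our theorems are reduced to the case $k=s+1$ by the next lemma. The first step of its proof is taken from \cite[Section 3.3]{BR}.

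\begin{lemma}\label{lem:k}
Let $L\ge3$. Suppose that $h_L(N)>0$, and that each integer $n$ with $N-2s\le n\le N$ satisfies $h_L(n)>0$ or $p_L(n-s)\ge p_L(n-s-1)$. Then $h_{L,k}(N)>0$ for every $k\ge s+1$.
\end{lemma}

\begin{proof}
The series $H_{L,s,k+s}(q)-H_{L,s,k}(q)=q^{s+k}(1-q^s)P(q)$ has nonnegative coefficients, so we may assume $k\le2s$. Next,
\[
q^s(1-q)P(q)-(2q^s-1-q^{2s+1})P(q)=(1-q^s)(1-q^{s+1})P(q)
\]
has nonnegative coefficients, so $p_L(n-s)-p_L(n-s-1)\ge h_L(n)$ for all $n$. Hence the second alternative in the hypothesis holds whenever $N-2s\le n\le N$. It follows that
\[
h_{L,k}(N)-h_L(N)=p_L(N-2s-1)-p_L(N-s-k)\ge0. \qedhere
\]
\end{proof}

\subsection{Comparison with Earlier Bounds}

The previously known bounds were all obtained from injections. They are as follows.
\begin{itemize}
\item Binner and Rattan \cite{BR} give the estimate $O\bigl((6s)^{(6s)^{18s}}\bigr)$ for $\Gamma(s)$. They have a bound $O(s^5)$ when $2s+2\le k\le L+s$, and a bound $O(s^{10})$ when $L\ge3s+3$ and $k\le2s+1$.
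\item Zang and Zeng \cite{ZZ} prove the non-strict inequality with a bound $O(s^5)$ when $L\ge2s^3+5s^2+1$ and $L\le k\le L+s$. For smaller $L$ their argument is asymptotic and gives no explicit bound.
\item Binner, Gupta and Upreti \cite{BGU} allow several missing parts. With one missing part, their theorem gives the non-strict inequality for $L\ge4$ and $N\ge16\cdot390^5s^{15}$. This is the best bound we know of that applies to all $L\geq4$ and all $s+1\le k\le L+s$.
\item For $s\le3$ and particular $k$, such as $k=L$, much more precise results are in \cite{BU,BR,BR2}.
\end{itemize}

We do not construct injections. For large $L$ (Section \ref{sec:large}) we use the saddle point method, in the manner of Szekeres's work \cite{Sz} on partitions with bounded parts. This also suggests the answer: the factor $2q^s-1-q^{2s+1}$ changes sign near $q=e^{-1/\sigma^2}$, while the saddle point for unbounded $L$ is near $q=e^{-\sqrt{a/N}}$. A threshold problem of a similar kind, for the iterated differences of the partition function, was solved by Odlyzko \cite{Od}. For small $L$ (Section \ref{sec:small}) we average an estimate for $L=3$ over a random partition. The identity behind that average is a form of the classical recurrence for the partition function used by Erd\H os \cite{Er}. In Section \ref{sec:sharp} we identify the threshold with the mode of a nearly normal distribution. The expansion of such a mode in cumulants goes back to Haldane \cite{Ha}, and we derive the version that we need.

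Some questions remain. We do not compute $C$ or the point from which Theorem \ref{thm:sharp} applies, and we do not determine $M(s)$ exactly for small $s$ or for the exceptional $s$ of Corollary \ref{cor}. Our bound is optimal when $L$ and $k$ both vary freely. A single family, such as $k=L+s-1$ or $k=L$, may admit a smaller one.

\section{Large values of $L$ in Theorem \ref{thm:explicit}}\label{sec:large}

For $\Rea z>0$ and $t>0$, define
\begin{itemize}
\item $F(z)=P(e^{-z})=\prod_{j=s}^{s+L}(1-e^{-jz})^{-1}$;
\item $w(z)=e^{z/2}-\cosh\sigma z$;
\item $\kappa_d(t)=(-1)^d(\log F)^{(d)}(t)$ for $d\ge1$, and $\mu_L(t)=\kappa_1(t)$.
\end{itemize}
We permit $L=\infty$ in these definitions. Since $2e^{-sz}-1-e^{-(2s+1)z}=2e^{-\sigma z}w(z)$, Cauchy's formula gives, for any $t>0$,
\begin{equation}\label{eq:cauchy}
h_L(N)=\frac1\pi\int_{-\pi}^{\pi}w(z)F(z)e^{(N-\sigma)z}\,d\theta,\qquad z=t+i\theta .
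\end{equation}

\subsection{Estimates for $F$}

We have $\log F(z)=\sum_{r\ge1}c_re^{-rz}$ with all $c_r\ge0$. Writing $\nu_r=c_re^{-rt}$,
\begin{equation}\label{eq:kappa}
\kappa_d(t)=\sum_{r\ge1}r^d\nu_r=t^{-d}\sum_{j=s}^{s+L}g_d(jt),\qquad g_d(x)=x^d\sum_{i\ge1}i^{d-1}e^{-ix}.
\end{equation}
In particular,
\[
g_1(x)=\frac{x}{e^x-1},\qquad g_2(x)=\Bigl(\frac{x}{2\sinh(x/2)}\Bigr)^2,\qquad g_4(x)=\bigl(6g_2(x)+x^2\bigr)g_2(x).
\]
Both $g_1$ and $g_2$ decrease from $1$ to $0$. Also $\int_0^\infty g_1(x)\,dx=a$ and $\int_0^\infty x^dg_2(x)\,dx=(d+2)!\,\zeta(d+2)$. Thus $\mu_L(t)\le a/t^2$. Removing the terms $j<s$ and using $g_1(x)\ge1-x/2$ gives the sharper bound
\begin{equation}\label{eq:mu}
\mu_L(\sigma^{-2})\le\mu_\infty(\sigma^{-2})\le a\sigma^4-(s-1)\sigma^2+\frac{s(s-1)}4\le a\sigma^4-\sigma^3+\frac74\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:F}
Suppose that $L\ge\max(90,5s)$, $0<t\le1/240$ and $st\le1/15$. Put
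\[
J=\min(s+L,\lfloor1/t\rfloor),\qquad \ell=J-s+1,\qquad m=t^2\kappa_2(t).
\]
Then $\ell\ge90$, $J\le1.2\ell$, $82\le m\le3.6\ell$ and $t^3\kappa_3(t)\le4m$. Moreover, the function $A(y)=|F(t+ity)|/F(t)$ satisfies $A(y)\ge e^{-my^2/2}$ and
\begin{equation}\label{eq:A}
A(y)\le\begin{cases}
e^{-my^2/3}&\text{if }0\le y\le1/2,\\
(1+0.37y^2)^{-\ell/2}&\text{if }1/2\le y\le\pi/(Jt),\\
(Jt/2)^{0.3\ell}&\text{if }\pi/(Jt)\le y\le\pi/t.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $J=s+L$, then $m\le L+1=\ell$. Otherwise $\ell>14/(15t)\ge224$ and $m\le2a/t\le3.6\ell$. In both cases $\ell\ge\max(90,5s)$, so $J\le1.2\ell$. Also $m\ge g_2(1)\ell\ge0.92\ell\ge82$.

Consider the mean of $(jt)^2$ over $s\le j\le s+L$, taken with weights $g_2(jt)$. It increases with $L$. Since $g_2$ is decreasing, it is therefore at most
\[
\frac{\int_0^\infty(x+t)^2g_2(x)\,dx}{\int_{st}^\infty g_2(x)\,dx}\le\frac{26.1}{3.2}<9 .
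\]
The formula for $g_4$ now gives $t^4\kappa_4\le15m$. By \eqref{eq:kappa} and the Cauchy--Schwarz inequality, $\kappa_3^2\le\kappa_2\kappa_4$, so $t^3\kappa_3\le4m$.

We have $-\log A(y)=\sum_r\nu_r(1-\cos rty)$, which lies between $my^2/2-15my^4/24$ and $my^2/2$. This proves the lower bound on $A$ and the first case of \eqref{eq:A}. For the other two cases, put $\theta=ty$ and note that
\begin{equation}\label{eq:prod}
A(y)^{-2}=\prod_{j=s}^{s+L}\Bigl(1+\frac{\sin^2(j\theta/2)}{\sinh^2(jt/2)}\Bigr).
\end{equation}
We keep only the $\ell$ factors with $j\le J$, for which $jt\le1$. If $\theta\le\pi/J$, then $\sin(j\theta/2)\ge j\theta/\pi$ and $\sinh(jt/2)\le jt\sinh(1/2)$. Each of these factors is then at least $1+0.37y^2$.

Finally, suppose that $\pi/J\le\theta\le\pi$. We have
\[
\sum_{j=s}^J\cos j\theta=\frac{\sin((J+\frac12)\theta)-\sin((s-\frac12)\theta)}{2\sin(\theta/2)} .
\]
If $\theta\le2\pi/(J+\frac12)$, the first sine in the numerator is not positive, and the sum is at most $1/(2\sin(\pi/2J))$. Otherwise the sum is at most $1/\sin(\pi/(J+\frac12))$. As $J\ge90$, both bounds are less than $J/3\le0.4\ell$. Hence $\sum_{j=s}^J\sin^2(j\theta/2)\ge0.3\ell$. Applying the inequality $1+bx\ge(1+b)^x$, valid for $0\le x\le1$, to \eqref{eq:prod} with $b=1/\sinh^2(Jt/2)$ gives $A(y)\le\tanh(Jt/2)^{0.3\ell}\le(Jt/2)^{0.3\ell}$.
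\end{proof}

\subsection{A positivity criterion}

\begin{theorem}\label{thm:large}
If $L\ge\max(90,5s)$ and
\[
N-\sigma\ge\max\bigl(10^5,\ \mu_L(\sigma^{-2})+80\sigma^2\bigr),
\]
then $h_L(N)>0$.
\end{theorem}

\begin{proof}
The function $\mu_L$ decreases from $\infty$ to $0$, so there is a unique $t$ with $\mu_L(t)=N-\sigma$. The hypothesis gives $t<\sigma^{-2}$ and $t\le\sqrt{a/10^5}<1/240$. Hence $\sigma t<\sqrt t<1/15$, and Lemma \ref{lem:F} applies. We use its notation.

Put $\omega(y)=\frac2tw(t+ity)$ and $\delta=\omega(0)$. From $e^{t/2}\ge1+t/2+t^2/8$ and $\cosh\sigma t\le1+\sigma^2t^2/2+\sigma^4t^4/20$ we obtain $\delta\ge1-\sigma^2t>0$. Clearly $\delta\le1.01$. We claim that
\begin{equation}\label{eq:mdelta}
m\delta\ge40 .
\end{equation}
If $\sigma^2t\le1/2$, this follows from $m\ge82$. Otherwise, since $v^2\kappa_2(v)$ is decreasing in $v$,
\[
80\sigma^2\le\mu_L(t)-\mu_L(\sigma^{-2})=\int_t^{\sigma^{-2}}\kappa_2(v)\,dv\le m\Bigl(\frac1t-\sigma^2\Bigr)\le\frac{m\delta}{t},
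\]
and \eqref{eq:mdelta} again follows.

The real number $b=2w'(t)=e^{t/2}-2\sigma\sinh\sigma t$ satisfies $|b|\le1.01$. On the line $\Rea z=t$ we have $t|w''(z)|\le te^{t/2}/4+t\sigma^2\cosh\sigma t\le1.01$. By Taylor's theorem, for all real $y$,
\begin{equation}\label{eq:omega}
|\omega(y)-\delta-iby|\le1.01y^2 .
\end{equation}
Our choice of $t$ gives
\[
\frac{F(t+ity)}{F(t)}e^{i(N-\sigma)ty}=A(y)e^{i\Phi(y)},\qquad \Phi(y)=\sum_r\nu_r(rty-\sin rty),
\]
and $0\le\Phi(y)\le t^3\kappa_3y^3/6\le\frac23my^3$ for $y\ge0$. By \eqref{eq:cauchy}, $h_L(N)$ is a positive multiple of
\begin{equation}\label{eq:int}
\int_0^{\pi/t}A(y)\Rea\bigl(e^{i\Phi(y)}\omega(y)\bigr)\,dy .
\end{equation}
We split this integral according to the three cases of \eqref{eq:A}. Table \ref{tab} records the outcome.

\begin{table}[htpb]
\centering
\begin{tabular}{|c|c|c|}
\hline
Case & Range of $y$ & Lower bound for the contribution\\
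\hline
1 & $[0,\,1/2]$ & \rule{0pt}{13pt}$4.4\,\ell^{-3/2}$\\
\hline
2 & $[1/2,\,\pi/(Jt)]$ & \rule{0pt}{13pt}$-2.2\,\ell^{-3/2}$\\
\hline
3 & $[\pi/(Jt),\,\pi/t]$ & \rule{0pt}{13pt}$-\ell^{-3/2}$\\
\hline
\end{tabular}
\caption{The three contributions to the integral \eqref{eq:int}.}\label{tab}
\end{table}

Case 1: By \eqref{eq:omega} and Lemma \ref{lem:F}, the integrand is at least
\[
A\bigl(\delta(1-\tfrac12\Phi^2)-1.01y\Phi-1.01y^2\bigr)\ge\delta e^{-my^2/2}-e^{-my^2/3}\bigl(\tfrac29\delta m^2y^6+0.68my^4+1.01y^2\bigr).
\]
Let $Z=\sqrt{\pi/(2m)}$. Since $m\ge82$, we have $\int_0^{1/2}e^{-my^2/2}dy\ge0.99Z$. Also
\[
\int_0^\infty y^{2r}e^{-my^2/3}\,dy=(2r-1)!!\,\Bigl(\frac3{2m}\Bigr)^r\sqrt{\frac32}\,Z .
\]
Using \eqref{eq:mdelta} and $m\le3.6\ell$, the contribution is at least
\[
Z\Bigl(0.99\delta-\frac{14\delta}m-\frac8m\Bigr)\ge\frac Zm(0.8m\delta-8)\ge\frac{24Z}m\ge4.4\,\ell^{-3/2}.
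\]

Case 2: For $y\ge1/2$ we have $|\omega(y)|\le1.01(1+y+y^2)\le3.6y(1+0.37y^2)$. The contribution therefore has absolute value at most
\[
3.6\int_{1/2}^\infty y(1+0.37y^2)^{1-\ell/2}\,dy=\frac{3.6}{0.37(\ell-4)}\,1.0925^{\,2-\ell/2}.
\]
Multiplied by $\ell^{3/2}$, this is decreasing for $\ell\ge90$ and is less than $2.2$ at $\ell=90$.

Case 3: Here we use $|\omega(y)|\le\frac2t(e^{t/2}+\cosh\sigma t)\le4.02/t$. As $Jt\le1$ and $J\le1.2\ell$, the contribution has absolute value at most
\[
13t^{-2}(Jt/2)^{0.3\ell}\le13J^2\,2^{-0.3\ell}\le19\ell^2\,2^{-0.3\ell}.
\]
Multiplied by $\ell^{3/2}$, this is decreasing for $\ell\ge90$ and is less than $1$ at $\ell=90$.

The three bounds in Table \ref{tab} have a positive sum, so $h_L(N)>0$.
\end{proof}

\section{Small values of $L$ and the proof of Theorem \ref{thm:explicit}}\label{sec:small}

For $s\ge1$, define
\begin{itemize}
\item $\Pi=s(s+1)(s+2)(s+3)$;
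\item $\xi=(\sigma+1)^2\bigl(\frac52+\sqrt{s+10}\bigr)$.
\end{itemize}

\subsection{The case $L=3$}

\begin{lemma}\label{lem:three}
For every integer $n\ge0$,
\[
2\Pi\,h_3(n)\ge n^2-5(\sigma+1)^2n-\bigl(s+\tfrac72\bigr)(\sigma+1)^4 .
\]
\end{lemma}

\begin{proof}
Let $\rho(n)$ be the number of partitions of $n$ with parts in $\{s+2,s+3\}$. From
\[
\frac{2q^s-1-q^{2s+1}}{(1-q^s)(1-q^{s+1})}=\frac{q^s}{1-q^s}-\frac1{1-q^{s+1}}
\]
we obtain
\begin{equation}\label{eq:h3}
h_3(n)=\sum_{i=1}^{\lfloor n/s\rfloor}\rho(n-is)-\sum_{i=0}^{\lfloor n/(s+1)\rfloor}\rho(n-i(s+1)).
\end{equation}
A partition counted by $\rho(n)$ is determined by its number of parts, which can be any integer between $n/(s+3)$ and $n/(s+2)$. Put $\psi_b(n)=\{n/b\}-\frac{b-1}{2b}$, where the braces denote the fractional part. Then, for $n\ge0$,
\begin{equation}\label{eq:rho}
\rho(n)=\Bigl\lfloor\frac n{s+2}\Bigr\rfloor-\Bigl\lfloor\frac{n-1}{s+3}\Bigr\rfloor=\frac{n+s+\frac52}{(s+2)(s+3)}-\psi_{s+2}(n)+\psi_{s+3}(n-1).
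\end{equation}

We first insert the linear term of \eqref{eq:rho} into \eqref{eq:h3}. If $n$ has remainder $r$ modulo $c$, then
\[
\sum_{i=1}^{\lfloor n/c\rfloor}(n-ic)=\frac{n^2}{2c}-\frac n2+\frac{r(c-r)}{2c},
\]
and the last term lies in $[0,c/8]$. The second sum in \eqref{eq:h3} has at most one term more than the first. So the linear terms contribute at least
\begin{equation}\label{eq:lin}
\frac1{(s+2)(s+3)}\Bigl(\frac{n^2}{2s(s+1)}-n-\frac{s+1}8-s-\frac52\Bigr)\ge\frac{n^2}{2\Pi}-\frac n{(s+2)(s+3)}-\frac13 .
\end{equation}

There remain four sums of the form $\sum_i\psi_b(n'-ic)$, with $b\in\{s+2,s+3\}$ and $c\in\{s,s+1\}$. Let $g=\gcd(b,c)$. The summand has period $b/g$ in $i$. Over one period its values are equally spaced with gap $g/b$, and their mean has absolute value at most $(g-1)/(2b)$. After the mean is subtracted, the positive values in a period add up to at most $b/(8g)$, as do the absolute values of the negative ones. Hence a sum of $U$ consecutive terms has absolute value at most
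\[
U\,\frac{g-1}{2b}+\frac b8 .
\]
Now $\gcd(s+3,s)\le3$ and $\gcd(s+2,s+1)=1$. Of $\gcd(s+2,s)$ and $\gcd(s+3,s+1)$, one is $1$ and the other is $2$. The four sums therefore have total absolute value at most
\begin{equation}\label{eq:saw}
\frac n{s(s+3)}+\frac n{2s(s+2)}+\frac18+\frac{2s+5}4 .
\end{equation}
Subtracting \eqref{eq:saw} from \eqref{eq:lin} gives
\[
2\Pi\,h_3(n)\ge n^2-(s+1)(5s+7)n-\bigl(s+\tfrac72\bigr)\Pi .
\]
The lemma follows because $(s+1)(5s+7)\le5(\sigma+1)^2$ and $\Pi\le(\sigma+1)^4$.
\end{proof}

\subsection{Passing from $L=3$ to general $L$}

\begin{theorem}\label{thm:small}
If $L\ge3$ and $N\ge\xi\min(L,\xi)$, then $h_L(N)>0$.
\end{theorem}

\begin{proof}
Let $B=\{s+4,\ldots,s+L\}$, which is empty when $L=3$. Let $r(n)$ and $R(n)$ count the partitions of $n$ with parts in $B$ and in $B\cup\{1\}$, respectively. Choose a partition of $N$ with parts in $B\cup\{1\}$ uniformly at random, and let $X=f_1$. Then $\Pr(X=x)=r(N-x)/R(N)$, so
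\[
h_L(N)=\sum_{x=0}^Nh_3(x)\,r(N-x)=R(N)\,\E[h_3(X)].
\]
For $j\in B\cup\{1\}$ and $i\ge1$, both $\Pr(f_j\ge i)$ and $\Pr(X\ge ij)$ equal $R(N-ij)/R(N)$. Summing over $i$ gives $\E[f_j]=\E\lfloor X/j\rfloor$. Therefore
\[
N=\sum_{j\in B\cup\{1\}}j\,\E[f_j]=\E\sum_{j\in B\cup\{1\}}j\lfloor X/j\rfloor\le\E[X\min(X,L)],
\]
since the last sum has at most $\min(X,L)$ nonzero terms, none larger than $X$.

Put $Y=\sqrt{\E[X^2]}$, so that $\E[X]\le Y$. We have shown that $Y\ge\max(\sqrt N,N/L)$, and so $Y\ge\xi$ by hypothesis. By Lemma \ref{lem:three},
\[
2\Pi\,\E[h_3(X)]\ge\Bigl(Y-\frac52(\sigma+1)^2\Bigr)^2-\Bigl(s+\frac{39}4\Bigr)(\sigma+1)^4>0 . \qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:small} and Lemma \ref{lem:k} alone give an elementary proof that $M(s)\le\lceil\xi^2\rceil+2s=O(s^5)$. For $s\le5$ this is smaller than the bound in Theorem \ref{thm:explicit}.
\end{remark}

\subsection{The proof of Theorem \ref{thm:explicit}}

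\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemma \ref{lem:k}, it is enough to show that $h_L(n)>0$ whenever $n\ge a\sigma^4+10^5-2s$.

Case 1: Suppose $L\ge\max(90,5s)$. We have $2s+\sigma\le3\sigma\le\min(a\sigma^4,2\sigma^2)$. Thus $n-\sigma\ge10^5$, and by \eqref{eq:mu},
\[
n-\sigma-\mu_L(\sigma^{-2})-80\sigma^2\ge10^5-\sigma^2(84-\sigma)\ge10^5-\frac4{27}\cdot84^3>0 .
\]
So Theorem \ref{thm:large} applies.

Case 2: Suppose $L<\max(90,5s)$. By Theorem \ref{thm:small}, it suffices to check that $n\ge\max(90,5s)\,\xi$.

Case 2(a): Suppose $s\le18$. Using $(\sigma+1)^2\le\frac{16}{15}\sigma^2+16$, we find that
\[
90\xi\le702(\sigma+1)^2\le750\sigma^2+11232 .
\]
Since $a\sigma^4-750\sigma^2\ge-750^2/(4a)>-85500$, we get $n-90\xi>10^5-36-11232-85500>0$.

Case 2(b): Suppose $s>18$, and put $v=s+1$. The inequalities $s(\sigma+1)^2\le v^3$ and $\sqrt{s+10}\le(s+46)/12$ give $5s\xi\le\frac5{12}v^3(v+75)$. Also $a\sigma^4-2s\ge1.64v^4-3.3v^3$. Hence
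\[
n-5s\xi\ge10^5+1.22v^4-35v^3\ge10^5-\frac{27}{256}\cdot\frac{35^4}{1.22^3}>0 . \qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor}}\label{sec:sharp}

In this section $s\to\infty$. All estimates are uniform in $L$ and $N$. The implied constants may depend on a fixed number $K$, which will be given an absolute value at the end.

The function $(\log\cosh x)/x$ increases from $0$ to $1$, so $w$ has a unique positive zero $t_0$, and $\sigma t_0\to0$. Put $T=1/t_0$ and $x=\sigma/T$. The equation $t_0/2=\log\cosh x$ reads
\[
T=\sigma^2\Bigl(1-\frac{x^2}6+\frac{2x^4}{45}+O(x^6)\Bigr),
\]
and iterating it gives
\begin{equation}\label{eq:T}
T=\sigma^2-\frac16-\frac1{90\sigma^2}+O(s^{-4}).
\end{equation}
Define
\begin{itemize}
\item the entire function $\gamma$ by $w(z)=\frac12z(t_0-z)\gamma(z)$;
\item $G(z)=\frac12z\gamma(z)F(z)$, so that $w(z)F(z)=(t_0-z)G(z)$;
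\item $\lambda_d=(-1)^d(\log G)^{(d)}(t_0)$ for $d\ge1$;
\item $V=\mu_\infty(t_0)-\mu_L(t_0)=\sum_{j>s+L}j/(e^{jt_0}-1)$;
\item the real number
\begin{equation}\label{eq:NL}
N_L=\sigma+\lambda_1-\frac{\lambda_3}{2\lambda_2}+\frac{\lambda_5}{8\lambda_2^2}-\frac{5\lambda_3\lambda_4}{12\lambda_2^3}+\frac{\lambda_3^3}{4\lambda_2^4}.
\end{equation}
\end{itemize}
We first evaluate $N_L$, and then show that $h_L(N)$ changes sign there.

\subsection{The value of $N_L$}

\begin{lemma}\label{lem:NL}
If $V\le Ks^2$, then $\lambda_d\sim d!\,aT^{d+1}$ for $2\le d\le5$, and
\[
N_L=Q(s)-(1+o(1))V+O(1/s).
\]
\end{lemma}

\begin{proof}
For $|z|\le3t_0$ we have $2w(z)/z=1-(\sigma^2-\frac14)z-\frac{\sigma^4}{12}z^3+O(s^{-4})$. Subtracting the value at $t_0$ and dividing by $t_0-z$, we obtain for $|z|\le2t_0$ that
\begin{equation}\label{eq:gamma}
\gamma(z)=\sigma^2-\frac14+\frac{\sigma^4}{12}(z^2+zt_0+t_0^2)+O(s^{-2}).
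\end{equation}
In particular $\gamma(z)=\sigma^2(1+O(s^{-2}))$ there, so $\log G$ is analytic on the disc $|z-t_0|\le t_0/2$.

First suppose that $L=\infty$. The transformation law of the Dedekind eta function \cite[Theorem 3.1]{Ap} states that, for $\Rea z>0$,
\[
\prod_{j\ge1}\frac1{1-e^{-jz}}=\sqrt{\frac z{2\pi}}\;e^{a/z-z/24}\prod_{j\ge1}\frac1{1-e^{-4\pi^2j/z}} .
\]
On our disc the product on the right is $1+O(e^{-T})$. We remove the factors with $j<s$ by means of $\log(1-e^{-x})=\log x-x/2+x^2/24+O(x^4)$. Together with \eqref{eq:gamma}, this gives on the disc
\begin{multline*}
\log G(z)=c+\frac az+\sigma\log z-\Bigl(\frac1{24}+\frac{s(s-1)}4\Bigr)z\\
+\frac{(s-1)s(2s-1)}{144}z^2+\frac{\sigma^2}{12}(z^2+zt_0)+O(s^{-3}),
\end{multline*}
where $c$ does not depend on $z$. By Cauchy's estimates, the $d$th derivative of the error term at $t_0$ is $O(s^{2d-3})$. Using \eqref{eq:T}, we find that
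\begin{align*}
\lambda_1&=aT^2-\sigma T+\frac1{24}+\frac{s(s-1)}4-\frac{(s-1)s(2s-1)}{72T}-\frac{\sigma^2}{4T}+O(1/s)\\
&=a\sigma^4-\sigma^3+\Bigl(\frac14-\frac a3\Bigr)\sigma^2-\frac{13}{36}\sigma+\frac a{180}+\frac1{16}+O(1/s),
\end{align*}
and that
\[
\lambda_d=d!\,aT^{d+1}\Bigl(1-\frac{\sigma}{daT}+O(s^{-3})\Bigr)\qquad(2\le d\le5).
\]
Consequently
\[
\frac{\lambda_3}{2\lambda_2}=\frac{3T}2+\frac\sigma{4a}+\frac{\sigma^2}{8a^2T}+O(1/s)=\frac32\sigma^2+\frac\sigma{4a}-\frac14+\frac1{8a^2}+O(1/s).
\]
The last three terms of \eqref{eq:NL} add up to
\[
\frac{15}{4a}-\frac{15}{2a}+\frac{27}{8a}+O(1/s)=-\frac3{8a}+O(1/s).
\]
Substituting these values into \eqref{eq:NL} gives $N_\infty=Q(s)+O(1/s)$.

When we pass to finite $L$, each $\lambda_d$ decreases by $V_d=T^d\sum_{j>s+L}g_d(jt_0)$, and $V_1=V$. Let $2\le d\le5$. Then $g_d(x)=O((1+x)^{d-1}g_1(x))$. Separating the terms with $jt_0\le(\log s)^2$ from the rest, we get
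\[
V_d=O\bigl(T^{d-1}(\log s)^8V+s^{-10}\bigr).
\]
So $\lambda_d$ is multiplied by $1+O(s^{-4}(\log s)^8V+s^{-10})$, which tends to $1$. The last four terms of \eqref{eq:NL} are $O(s^2)$, so they change by $O(s^{-2}(\log s)^8V+s^{-8})$. As $\lambda_1$ decreases by exactly $V$, the lemma follows.
\end{proof}

\subsection{The sign of $h_L(N)$ near the threshold}

\begin{lemma}\label{lem:sign}
Suppose that $L\ge5s$, $V\le Ks^2$ and $|N-Q(s)|\le Ks^2$. For large $s$, we have $p_L(N)>p_L(N-1)$, and $h_L(N)$ is a positive multiple of
\[
\bigl(1+O(s^{-2})\bigr)(N-N_L)+O(1/s).
\]
\end{lemma}

\begin{proof}
Take $t=t_0$ in \eqref{eq:cauchy}, so that $w(z)F(z)=-i\theta\,G(z)$. Put
\[
v=\theta\sqrt{\lambda_2},\qquad u=\frac{N-\sigma-\lambda_1}{\sqrt{\lambda_2}},\qquad \beta_d=\frac{\lambda_d}{\lambda_2^{d/2}} .
\]
By Lemma \ref{lem:NL}, we have $\lambda_2\asymp s^6$, $u=O(1/s)$ and $\beta_d=O(s^{2-d})$ for $3\le d\le5$.

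Lemma \ref{lem:F} applies at $t_0$. By \eqref{eq:gamma}, $\kappa_2(t_0)=\lambda_2+O(T^2)$, so $m\asymp s^2$ and $\ell\ge m/3.6$. If $|v|\ge\log s$ and $|\theta|\le\pi$, then \eqref{eq:A} gives $|F(z)|/F(t_0)\le e^{-c'(\log s)^2}$ for some constant $c'>0$. Also $|w(z)|\le3$ and $G(t_0)\asymp F(t_0)$. Relative to $G(t_0)e^{(N-\sigma)t_0}$, this part of the integral is therefore smaller than any power of $1/s$.

On the disc $|z-t_0|\le t_0/2$ we have $|\log F(z)|\le\log F(t_0/2)=O(T)$, and hence $\log G(z)=O(T)$. So for $|v|\le\log s$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\frac{G(z)}{G(t_0)}e^{i(N-\sigma)\theta}=\exp\Bigl(iuv-\frac{v^2}2+\sum_{d=3}^5\frac{\beta_d}{d!}(-iv)^d+O(s^{-4}v^6)\Bigr).
\end{equation}
We expand the right side as $e^{iuv-v^2/2}$ times a polynomial in $v$, keeping the terms of order up to $s^{-3}$. The error is $O(s^{-4}(1+v^{12})e^{-v^2/2})$. We then multiply by $-iv$, extend the integral to the real line, and use
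\[
\int_{-\infty}^\infty(-iv)^de^{iuv-v^2/2}\,dv=\sqrt{2\pi}\,e^{-u^2/2}\He_d(u),
\]
where $\He_d$ is the monic Hermite polynomial of degree $d$. This shows that $h_L(N)$ is a positive multiple of $S+O(s^{-4})$, where
\[
S=\He_1+\frac{\beta_3}6\He_4+\frac{\beta_4}{24}\He_5+\frac{\beta_3^2}{72}\He_7+\frac{\beta_5}{120}\He_6+\frac{\beta_3\beta_4}{144}\He_8+\frac{\beta_3^3}{1296}\He_{10},
\]
with each polynomial evaluated at $u$. Since $u=O(1/s)$, only their lowest terms matter, and
\[
S=u+\frac{\beta_3}2-\beta_3u^2+\Bigl(\frac{5\beta_4}8-\frac{35\beta_3^2}{24}\Bigr)u-\frac{\beta_5}8+\frac{35}{48}\bigl(\beta_3\beta_4-\beta_3^3\bigr)+O(s^{-5}).
\]
Replacing $u$ by $-\beta_3/2$ in the third and fourth terms causes an error of $O(s^{-2}|u+\beta_3/2|)$. Hence
\[
S=\bigl(1+O(s^{-2})\bigr)(u-u^*)+O(s^{-5}),\qquad u^*=-\frac{\beta_3}2+\frac{\beta_5}8-\frac{5\beta_3\beta_4}{12}+\frac{\beta_3^3}4 .
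\]
By \eqref{eq:NL}, $(u-u^*)\sqrt{\lambda_2}=N-N_L$. Multiplying $S+O(s^{-4})$ by $\sqrt{\lambda_2}\asymp s^3$ proves the claim about $h_L(N)$.

Finally,
\[
p_L(N)-p_L(N-1)=\frac1{2\pi}\int_{-\pi}^\pi\frac{2(1-e^{-z})e^{\sigma z}}{z\gamma(z)}\,G(z)e^{(N-\sigma)z}\,d\theta .
\]
The integrand is $(1-e^{-z})F(z)e^{Nz}$, so the range $|v|\ge\log s$ is negligible as before. For $|v|\le\log s$, the fraction in the integrand is $2\sigma^{-2}(1+o(1))$. By \eqref{eq:taylor}, the integral is then a positive multiple of $\sqrt{2\pi}+o(1)$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $L\ge3$. We first examine an integer $n\ge Q(s)-2s$ for which $h_L(n)\le0$. Since $5s\xi=O(s^{7/2})$, Theorem \ref{thm:small} forces $L\ge5s$. Theorem \ref{thm:large} and \eqref{eq:mu} then give
\[
Q(s)-2s\le n<\mu_L(\sigma^{-2})+80\sigma^2+\sigma,\qquad \mu_L(\sigma^{-2})\le\mu_\infty(\sigma^{-2})\le Q(s)+O(s^2).
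\]
It follows that $n=Q(s)+O(s^2)$. As $t_0>\sigma^{-2}$, it also follows that
\[
V\le\mu_\infty(\sigma^{-2})-\mu_L(\sigma^{-2})=O(s^2).
\]
Thus, for a suitable absolute constant $K$, Lemma \ref{lem:sign} applies both to $n$ and to $n-s$. Applied to $n-s$, it gives
\begin{equation}\label{eq:end1}
p_L(n-s)>p_L(n-s-1).
\end{equation}
Applied to $n$, it gives $n\le N_L+O(1/s)$. Since $V\ge0$, Lemma \ref{lem:NL} yields
\begin{equation}\label{eq:end2}
n<Q(s)+C/s
\end{equation}
for a sufficiently large absolute constant $C$.

Now let $N\ge Q(s)+C/s$. By \eqref{eq:end2}, we have $h_L(N)>0$. By \eqref{eq:end1}, the remaining hypothesis of Lemma \ref{lem:k} holds. That lemma proves (i).

For (ii), let $N=\lfloor Q(s)-C/s\rfloor$ and $L\ge N$. Then $(s+L)t_0\ge s^2$ for large $s$, so $V=O(1/s)$ and $N_L=Q(s)+O(1/s)$. After increasing $C$ if necessary, Lemma \ref{lem:sign} gives $h_L(N)<0$.
\end{proof}

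\begin{proof}[Proof of Corollary \ref{cor}]
For large $s$, Theorem \ref{thm:sharp} gives
\[
\lfloor Q(s)-C/s\rfloor+1\le M(s)\le\lceil Q(s)+C/s\rceil .
\]
Each side is within $1$ of $\lceil Q(s)\rceil$, and both equal $\lceil Q(s)\rceil$ unless $Q(s)$ is within $C/s$ of an integer. By Weyl's theorem \cite{We}, a nonconstant polynomial with irrational leading coefficient is equidistributed modulo $1$ on the positive integers. The leading coefficient of $Q$ is $\pi^2/6$, so the exceptional set has density zero.
\end{proof}

\end{document}
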